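\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{On closed Ward identities for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all closed linear recursions between the Wilson loops of a torus knot, for any simple gauge group and in all representations. They are Ward identities of the matrix model for finite shifts of the eigenvalues. They reduce to one triangular first-order system without denominators, and we compute its minimal size exactly. In the stability limit this size no longer depends on the knot: it is $3$, $34$ and $605$ for $SU(2)$, $SU(3)$ and $SU(4)$. For $SU(3)$ we evaluate it for every torus knot. For the trefoil it equals $5$, as Garoufalidis and Koutschan predicted, and we write the system explicitly.
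\end{abstract}

\section{Introduction}

Ward identities turn a matrix integral into relations between its averages, and they solve the model when these relations close. For the matrix model of torus knots \cite{LR,Mar,Bea,BEM}, Virasoro constraints were derived by Dubinkin \cite{Dub}. They do not close. Each of them contains either an average with a logarithm, which is not a Wilson loop, or an infinite sum of Wilson loops. Closed recursions were left there as an open problem.

Finite-difference Ward identities have since been developed for related models. The torus knot integral is a specialization of a model with two commuting $q$-Virasoro algebras \cite{NNZ}. Constraints of this type have been solved for loops along the unknotted fibres of $S^3$ \cite{CLPZ,CZ,MZ}, and one-variable quantum curves for torus knots are studied in \cite{HS}. For Wilson loops in \emph{all} representations, recursions are known to exist for $G\ne G_2$ \cite{GL}, and for $SU(2)$ torus knots they are known explicitly \cite{Hik,MMM,Tran}. In higher rank the closest work is that of Garoufalidis and Koutschan \cite{GK}. They guessed recursions for the $SU(3)$ trefoil by computer and conjectured that these are complete, so that the system has rank $5$. We know of no proof of this value, and of no exact count for another nontrivial knot in higher rank. The classical limit of higher rank recursions is discussed in \cite{Sik,GM}.

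We settle the closure problem for every torus knot and every simple group. We show that a recursion holds if and only if it annihilates one explicit rational function (Theorem \ref{t1}). Sorting the poles of this function gives the closed system (\ref{system}), which implies all recursions and has the smallest possible size (\ref{rank}) (Theorem \ref{t2}). Counting independent integrals modulo total differences goes back to Aomoto \cite{Aom}, and our way of sorting poles is modelled on the decomposition of vector partition functions in \cite{DPV}. Besides the integral itself, the only substantial result we import is a dimension formula of Dahmen and Micchelli \cite{DM}.

Section 2 derives the Ward identities and proves that they are complete. Section 3 builds the closed system. Section 4 treats the stability limit. Section 5 works out all torus knots for $SU(3)$, and the trefoil in detail.

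\section{Matrix integral and finite Ward identities}

Let $G$ be a compact, simple, simply connected group with positive roots $\cR^+$, Weyl group $\cW$, Weyl vector $\rho$ and weight lattice $\Lambda$. Put $V=\Lambda\otimes\QQ$. The invariant scalar product on $V$ is rational, with $(\alpha,\alpha)=2$ for $SU(N)$. The knot is given by coprime integers $P,Q\ge2$.

Brackets denote the normalized Gaussian average over $u\in V\otimes\mathbb R$ with weight $e^{-|u|^2/2PQ\hbar}$, where $\hbar>0$. For $m\in V$ we write
\begin{equation}\label{gauss}
q=e^\hbar,\qquad x^m=e^{(m,u)/PQ},\qquad X^m=x^{PQm},\qquad\text{so that}\quad \langle x^m\rangle=q^{|m|^2/2PQ}.
\end{equation}
Let $a_\lambda(x)=\sum_{w\in\cW}\varepsilon(w)x^{w\lambda}$ and $a(x)=a_\rho(x)=\prod_{\alpha\in\cR^+}(x^{\alpha/2}-x^{-\alpha/2})$. The Wilson loop in the representation with highest weight $\lambda-\rho$ is \cite{LR,Mar,Bea,BEM}
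\begin{equation}\label{W}
W(\lambda)=\frac1{\langle\Omega\rangle}\Big\langle\Omega\,\frac{a_\lambda(X)}{a(X)}\Big\rangle,\qquad \Omega=a(x^P)\,a(x^Q).
\end{equation}
Expanding the character in characters of $x^Q$ and using (\ref{gauss}) turns this into the Rosso--Jones formula \cite{RJ} in framing $PQ$. Formula (\ref{W}) defines $W$ for all $\lambda\in\Lambda$. Its values lie in the field $\K$ of complex rational functions in rational powers of $q$. An identity in $\K$ holds as soon as it holds for all but finitely many real $q>1$, so we pass freely between real and formal $q$.

The Gaussian weight is Weyl invariant, so all terms of $a_\lambda$ contribute equally:
\begin{equation}\label{F}
W(\lambda)=c\,\langle X^\lambda F\rangle,\qquad F=\frac{a(x^P)\,a(x^Q)}{a(x^{PQ})},\qquad c=\frac{|\cW|}{\langle\Omega\rangle}.
\end{equation}
The function $F$ is smooth for real $u$, since the numerator cancels the zeros of the denominator there. It grows at most exponentially.

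Recursions are written with the operators
\begin{equation}
(L^\mu W)(\lambda)=W(\lambda+\mu),\quad\mu\in\Lambda,\qquad (M^\nu W)(\lambda)=q^{(\nu,\lambda)}W(\lambda),\quad\nu\in V .
\end{equation}
They obey $L^\mu M^\nu=q^{(\mu,\nu)}M^\nu L^\mu$. Let $\cA$ be the $\K$-algebra with basis $M^\nu L^\mu$, and let $\cC$ be the commutative subalgebra spanned by the $M^\nu$. A \emph{recursion} is an equation $DW=0$ with $D\in\cA$. The \emph{rank} of $W$ is the largest number of shifts $L^\mu W$ that are linearly independent over $\cC$.

We now replace the infinitesimal change of variables of \cite{Dub} by the finite shift $u\to u-\hbar\nu$. For a function $h(u)$ put
\begin{equation}\label{action}
L^\mu\cdot h=X^\mu h,\qquad (M^\nu\cdot h)(u)=q^{-|\nu|^2/2PQ}\,x^\nu\,h(u-\hbar\nu).
\end{equation}
The shift sends $x^m$ to $q^{-(\nu,m)/PQ}x^m$ and $X^\mu$ to $q^{-(\nu,\mu)}X^\mu$. It follows that (\ref{action}) is an action of $\cA$. The prefactor in (\ref{action}) is the ratio of the shifted Gaussian weight to the original one. For smooth $h$ of at most exponential growth we therefore get the Ward identity
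\begin{equation}\label{ward}
\langle X^\lambda\,M^\nu\cdot h\rangle=q^{(\nu,\lambda)}\langle X^\lambda h\rangle .
\end{equation}
Its derivative at $\nu=0$, for $\lambda=0$, is $\langle\partial_\nu h-(\nu,u)h/PQ\hbar\rangle=0$. This is the equation behind the Virasoro constraints, and $(\nu,u)$ is their logarithm. In (\ref{ward}) the logarithm has been exponentiated to the monomial $x^\nu$. Combining (\ref{F}) and (\ref{ward}), we obtain
\begin{equation}\label{DW}
(DW)(\lambda)=c\,\langle X^\lambda\,D\cdot F\rangle\qquad\text{for all }D\in\cA .
\end{equation}

Let $B$ be the $\K$-span of the monomials $x^m$, $m\in V$. It is an integral domain, and $D\cdot F$ lies in its field of fractions. By (\ref{DW}), the identity $D\cdot F=0$ implies the recursion $DW=0$.

Conversely, suppose that $D\cdot F\neq0$. Its denominator is a product of shifts of $a(X)$. So there is a Laurent polynomial $b(X)$ such that $b(X)\,D\cdot F=\sum_m h_mx^m$ is a nonzero element of $B$. Then (\ref{gauss}) and (\ref{DW}) give
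\begin{equation}
\big(b(L)DW\big)(\lambda)=c\,q^{PQ|\lambda|^2/2}\sum_m h_m\,q^{|m|^2/2PQ}\,q^{(m,\lambda)} .
\end{equation}
The functions $q^{(m,\lambda)}$ are distinct characters of the monoid of dominant weights. They are therefore linearly independent on every translate of this monoid, and the right side cannot vanish on such a translate. If $DW$ vanished on some translate, then $b(L)DW$ would vanish on a smaller one. We have proved that the Ward identities are complete.

\begin{theorem}\label{t1}
For $D\in\cA$ the following are equivalent: $DW=0$ on $\Lambda$; $DW=0$ on some translate of the set of dominant weights; $D\cdot F=0$ as a rational function. In particular, the $\cA$-module generated by $W$ is isomorphic to $\cN=\cA\cdot F$.
\end{theorem}

The rank does not depend on the usual conventions. Changing the framing, or dividing by the quantum dimension, multiplies the shifts of $W$ by rational functions of $M$, up to a common factor. Allowing fractional $\nu$ is also harmless. In zero framing the shift by $\mu$ is $q^{-PQ|\mu|^2/2}M^{-PQ\mu}L^\mu$, and it acts on $F$ by $x^m\mapsto q^{(\mu,m)}x^m$. Up to an overall monomial, $F$ is a rational function of the $x^\alpha$, $\alpha\in\cR^+$. Hence any identity $D\cdot F=0$ splits according to the class of $\nu$ modulo the root lattice. So our rank is the rank used in \cite{GK}.

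\section{Elements of the closed system}

It remains to describe the module $\cN$. We call a subspace $S\subset V$ a \emph{flat} if it is spanned by roots; $0$ and $V$ are included. For $SU(N)$, flats correspond to partitions of the $N$ eigenvalues into blocks. A \emph{facet} of $S$ is a flat of codimension one in $S$. Put
\begin{equation}
\Delta_{S,\nu}=\prod_{\alpha\in\cR^+\cap S}\big(X^\alpha-q^{(\alpha,\nu)}\big),\qquad \Delta_S=\Delta_{S,0}.
\end{equation}
Since $\Delta_V=X^\rho a(X)$ and $L^\rho$ is invertible, we have $\cN=\cA\cdot(\Omega/\Delta_V)$.

Fix a flat $S$. Write $m=m_\parallel+m_\perp$ with $m_\parallel\in S$ and $m_\perp\in S^\perp$, and let $\Lambda_S$ be the projection of $\Lambda$ to $S$. Split the variables accordingly:
\begin{equation}
x^m=y^{m_\perp}\xi^{m_\parallel},\qquad \Xi^\mu=\xi^{PQ\mu},\qquad \Omega=\sum_{s\in S^\perp}y^s\,\Omega_s(\xi).
\end{equation}
Let $\K[y]$, $\C[\xi]$ and $\C[\Xi]$ be the spans of $y^s$ ($s\in S^\perp$), $\xi^m$ ($m\in S$) and $\Xi^\mu$ ($\mu\in\Lambda_S$). Then $B=\K[y]\otimes_\C\C[\xi]$. Let $J_S\subset\C[\Xi]$ be the ideal generated by the polynomials $\Delta_S/\Delta_{S'}$, where $S'$ runs over the facets of $S$. Define
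\begin{equation}\label{U}
D_S=\C[\Xi]/J_S,\qquad H_S=\C[\xi]/J_S\,\C[\xi],\qquad U_S=\sum_sD_S\,\Omega_s\subset H_S .
\end{equation}
The module $H_S$ is free over $D_S$. A basis is given by the $\xi^m$, with $m$ running over representatives of $S/PQ\Lambda_S$.

The dual of $D_S$ is the Dahmen--Micchelli space of the vectors $\cR^+\cap S$ in the lattice $\Lambda_S$. Its dimension is the volume of the zonotope of these vectors (\cite{DM}; see also \cite[Section 2]{DPV}). That is,
\begin{equation}\label{v}
\dim D_S=v_S:=\sum_{\beta}\,[\Lambda_S:\mathbb Z\beta],
\end{equation}
where $\beta$ runs over the subsets of $\cR^+$ that are bases of $S$. So $U_S$ is a finite-dimensional complex vector space, and it does not involve $q$. We will show that the rank of $W$ is
\begin{equation}\label{rank}
\boxed{\ r=\sum_{S}\dim U_S\ }
\end{equation}

\paragraph{Poles along one flat.}
Let $B_S^-=\sum_{S'}B\Delta_{S'}^{-1}$, summed over the facets of $S$. Passing to numerators gives
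\begin{equation}
E_S:=B\Delta_S^{-1}\big/B_S^-\ \cong\ \K[y]\otimes_\C H_S .
\end{equation}
The operators $L^\mu$ with $\mu\in\Lambda$, and $M^\nu$ with $\nu\in S^\perp$, act on $E_S$ by
\begin{equation}\label{onE}
L^\mu(y^s\otimes h)=y^{s+PQ\mu_\perp}\otimes\Xi^{\mu_\parallel}h,\qquad
M^\nu(y^s\otimes h)=q^{-\frac{|\nu|^2+2(\nu,s)}{2PQ}}\,y^{s+\nu}\otimes h .
\end{equation}
We claim that the class of $\Omega/\Delta_S$ generates, under these operators, exactly
\begin{equation}\label{KS}
K_S=\K[y]\otimes_\C U_S .
\end{equation}
This space contains the class and is stable under (\ref{onE}). For the other inclusion, note that
\[
q^{-PQ|\mu_\perp|^2/2}M^{-PQ\mu_\perp}L^\mu\,(y^s\otimes h)=q^{(\mu_\perp,s)}\,y^s\otimes\Xi^{\mu_\parallel}h .
\]
Choose $\mu\in\Lambda\cap S^\perp$ so that the numbers $(\mu,s)$ are distinct for the finitely many $s$ occurring in $\Omega$. Polynomials in this operator then extract each term $y^s\otimes\Omega_s$. The same operators with general $\mu$, together with the $M^\nu$, produce all of $K_S$.

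We need two observations to isolate the poles along $S$ from all the others. Let $\Sigma_S$ be the set of finite products of factors $X^\alpha-q^k$, where $\alpha\in\cR^+$, $k\in\QQ$, and either $\alpha\notin S$ or $k\neq0$.

\smallskip
(A) \emph{Every element of $\Sigma_S$ acts injectively on $\K[y]\otimes_\C H$, for any $\C[\Xi]$-module $H$.}

If $\alpha\notin S$, then $X^\alpha=y^{PQ\alpha_\perp}\Xi^{\alpha_\parallel}$ with $\alpha_\perp\ne0$ and $\Xi^{\alpha_\parallel}$ invertible. So the terms $y^s$ with the largest $(\alpha_\perp,s)$ cannot cancel. If $\alpha\in S$ and $k\neq0$, clear denominators in $q$. The operator $X^\alpha=\Xi^\alpha$ does not involve $q$, so the highest power of $q$ (for $k>0$) or the lowest one (for $k<0$) cannot cancel.

\smallskip
(B) \emph{Let $h\in B\Delta_{T,\nu}^{-1}$, where $T$ is a flat and $S\not\subset T\cap\nu^\perp$. Then $\sigma h\in B_S^-$ for some $\sigma\in\Sigma_S$.}

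The only factors of $\Delta_{T,\nu}$ outside $\Sigma_S$ are the $X^\alpha-1$ with $\alpha\in S\cap T\cap\nu^\perp$. These roots span a proper flat of $S$, which lies in a facet. Take for $\sigma$ the product of the remaining factors.

\smallskip
We call a finite sum of fractions as in (B) \emph{$S$-negligible}. Multiplying the elements $\sigma$ of its terms, we see that one $\sigma$ works for the whole sum.

\paragraph{Sorting all poles.}
We have $M^\nu\cdot B\Delta_S^{-1}=B\Delta_{S,\nu}^{-1}$, and this depends only on the projection of $\nu$ to $S$. Hence the spaces
\begin{equation}
\cP_d=\sum_{\dim S\le d}\ \sum_{\nu\in S}B\Delta_{S,\nu}^{-1},\qquad \cP_{-1}=0,
\end{equation}
form an increasing chain of $\cA$-modules, and the last of them contains $\cN$. We claim that
\begin{equation}\label{grP}
\cP_d/\cP_{d-1}=\bigoplus_{\dim S=d}\ \bigoplus_{\nu\in S}M^\nu E_S .
\end{equation}
More precisely, the map $(e_{S,\nu})\mapsto\sum M^\nu e_{S,\nu}$ from the direct sum of copies of the $E_S$ is bijective.

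The map is well defined and onto by construction. Suppose that $\sum M^\nu e_{S,\nu}$ vanishes modulo $\cP_{d-1}$, and fix one pair $(S,\nu)$. After applying $M^{-\nu}$ we may assume $\nu=0$. All other terms, and all of $\cP_{d-1}$, lie in sums of spaces $B\Delta_{T,\nu'}^{-1}$ with $\dim T\le d$, $\nu'\in T$ and $(T,\nu')\ne(S,0)$. They are $S$-negligible, because $S\subset T\cap\nu'^\perp$ would force $T=S$ and then $\nu'=0$. By (B), $\sigma e_{S,0}=0$ in $E_S$ for some $\sigma\in\Sigma_S$. By (A), $e_{S,0}=0$. This proves (\ref{grP}).

Next we find the part of (\ref{grP}) that comes from $\cN$. We claim that
\begin{equation}\label{grN}
(\cN\cap\cP_d)/(\cN\cap\cP_{d-1})=\bigoplus_{\dim S=d}\ \bigoplus_{\nu\in S}M^\nu K_S .
\end{equation}
The quotient $\Delta_V/\Delta_S$ is a Laurent polynomial in $X$, so $\Omega/\Delta_S$ belongs to $\cN\cap\cP_d$. By (\ref{KS}), the left side of (\ref{grN}) contains the right side.

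For the converse, let $h\in\cN\cap\cP_d$ have components $e_{S,\nu}$ in (\ref{grP}). Applying $M^{-\nu}$ as before, it is enough to show that $e_{S,0}\in K_S$. We have just seen that $h$ differs from a representative of $e_{S,0}$ by an $S$-negligible sum. On the other hand, since $h\in\cN$,
\[
h=\sum_{\nu\in V}p_\nu(X)\,M^\nu\cdot\frac{\Omega}{\Delta_V}
\]
with finitely many Laurent polynomials $p_\nu$. The terms with $\nu\notin S^\perp$ are $S$-negligible. For $\nu\in S^\perp$, the function $M^\nu\cdot(\Omega/\Delta_V)$ is a constant times $\sigma_\nu^{-1}M^\nu\cdot(\Omega/\Delta_S)$, with $\sigma_\nu\in\Sigma_S$. Choose $\sigma\in\Sigma_S$ that is divisible by all these $\sigma_\nu$ and sends both negligible sums into $B_S^-$. Comparing the two expressions for $\sigma h$ gives $\sigma e_{S,0}\in K_S$. Now (A), applied to $H=H_S/U_S$, gives $e_{S,0}\in K_S$. This proves (\ref{grN}).

\paragraph{The system.}
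Choose a basis $u_{S,i}$ of each $U_S$. By (\ref{onE}), the elements $1\otimes u_{S,i}$ are a basis of $K_S$ over the span of the $M^\nu$, $\nu\in S^\perp$. Since $V=S\oplus S^\perp$, they are also a basis of $\bigoplus_{\nu\in S}M^\nu K_S$ over $\cC$. Thus every quotient (\ref{grN}) is a free $\cC$-module. Lifting these bases, we obtain a basis of $\cN$ over $\cC$ with $r$ elements. By Theorem \ref{t1} these elements correspond to functions on $\Lambda$, which we group into vectors $Y_S$ of length $\dim U_S$.

Let $A_S(\mu)$ be the complex matrix defined by $\Xi^{\mu_\parallel}u_{S,i}=\sum_jA_S(\mu)_{ij}u_{S,j}$. From (\ref{onE}),
\[
L^\mu(1\otimes u)=q^{PQ|\mu_\perp|^2/2}\,M^{PQ\mu_\perp}\big(1\otimes\Xi^{\mu_\parallel}u\big).
\]
The lifts obey the same equation modulo $\cN\cap\cP_{d-1}$. Therefore, for all $\lambda,\mu\in\Lambda$,
\begin{equation}\label{system}
\boxed{\ Y_S(\lambda+\mu)=q^{PQ\left((\lambda,\mu_\perp)+|\mu_\perp|^2/2\right)}A_S(\mu)\,Y_S(\lambda)+\sum_{\dim T<\dim S}C^\mu_{ST}(\lambda)\,Y_T(\lambda)\ }
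\end{equation}
The entries of $C^\mu_{ST}$ lie in $\cC$, that is, they are finite combinations of the functions $q^{(\nu,\lambda)}$. We summarize the outcome.

\begin{theorem}\label{t2}
For every $G$, $P$ and $Q$, the module generated by $W$ is free over $\cC$, of rank $r$ given by \textup{(\ref{U})} and \textup{(\ref{rank})}. It has a basis, formed by the components of vectors $Y_S$, which satisfies \textup{(\ref{system})}. Each component is a finite $\cC$-combination of shifts of $W$, and $W$ is a $\cC$-combination of the components.
\end{theorem}

The system (\ref{system}) has the three properties one wants from Ward identities.
\begin{itemize}
\item It is \emph{closed}. It has no denominators, so the $r$ values $Y_{S,i}(0)$ determine all Wilson loops.
\item It is \emph{complete}. For any $D\in\cA$, it reduces $DW$ to a $\cC$-combination of the $Y_{S,i}$, and $DW=0$ exactly when all the coefficients vanish.
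\item It is \emph{minimal}. Suppose that $W$ is a combination of $r'$ functions obeying a first-order system, with all coefficients rational in $M$. Then any $r'+1$ shifts of $W$ are dependent over $\cC$, so $r'\ge r$.
\end{itemize}

\section{Stability limit}

The stability limit of \cite{Dub} sends $P$ and $Q$ to infinity. We show that the rank reaches its limiting value at finite $P$ and $Q$. For a flat $S$, expand the Weyl denominator as
\begin{equation}
a(x)=\sum_sy^s\,a^{(s)}(\xi),\qquad d_S=\dim\operatorname{span}_\C\{a^{(s)}\}.
\end{equation}
The number $d_S$ does not depend on the knot. We have
\begin{equation}\label{conv}
\Omega_s=\sum_{Ps'+Qs''=s}a^{(s')}(\xi^P)\,a^{(s'')}(\xi^Q).
\end{equation}
Let $\Gamma_S$ be the span of all the products $a^{(s')}(\xi^P)\,a^{(s'')}(\xi^Q)$. Then $U_S\subset D_S\Gamma_S$ and $\dim\Gamma_S\le d_S^2$. Hence $\dim U_S\le d_S^2v_S$ for every torus knot. Equality follows from two facts.

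First, for large $P,Q$ each sum (\ref{conv}) has at most one term. The exponents $s',s''$ lie in a fixed finite subset of a lattice, namely the projection of $\Lambda$ to $S^\perp$. Suppose that $P(s_1'-s_2')=Q(s_2''-s_1'')$. By coprimality, $s_1'-s_2'$ is divisible by $Q$ and $s_1''-s_2''$ is divisible by $P$ in this lattice. If $\max(P,Q)$ is large, one difference vanishes, and then so does the other. In this case $U_S=D_S\Gamma_S$. For $SU(N)$, the exponent $s'$ records the sums of the entries of $w\rho$ over the blocks. For a block of size $n$, two such sums differ by an integer of absolute value at most $n(N-n)$. So $\max(P,Q)>N^2/4$ is enough.

Second, the monomials in $\Gamma_S$ are $\xi^{Pm'+Qm''}$, where $m',m''\in\Lambda_S$ are projections of elements of $\cW\rho$. If two such exponents agree modulo $PQ\Lambda_S$, then $m_1'-m_2'\in Q\Lambda_S$ and $m_1''-m_2''\in P\Lambda_S$. Pairing either difference with a coroot in $S$ gives an integer of absolute value at most $2(\mathsf h-1)$, where $\mathsf h$ is the Coxeter number. So for $\min(P,Q)\ge2\mathsf h-1$ both differences vanish. Distinct pairs $(m',m'')$ then give distinct elements of a $D_S$-basis of $H_S$. Hence $\dim\Gamma_S=d_S^2$ and $D_S\Gamma_S\cong D_S\otimes\Gamma_S$. We arrive at the following statement.

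\begin{theorem}\label{t3}
For every torus knot,
\begin{equation}\label{rinf}
r\le r_\infty(G)=\sum_Sd_S^2\,v_S ,
\end{equation}
with equality when $P$ and $Q$ are large enough. For $SU(N)$, equality holds whenever $\min(P,Q)\ge2N-1$ and $\max(P,Q)>N^2/4$.
\end{theorem}

Let us evaluate (\ref{rinf}) for $SU(N)$. In a block of size $n$, the bases made of roots are the $n^{n-2}$ spanning trees, and each has index $n$ in the weight lattice. So $v_S=\prod n^{n-1}$, with one factor for each block.

The $a^{(s)}$ come from the Laplace expansion of the Vandermonde determinant. Take one block of size $n$ together with $N-n$ singletons. Up to sign, the $a^{(s)}$ are then the alternants of the $n$-element subsets of $\{0,\dots,N-1\}$. Translated subsets give the same function on the torus of $SU(n)$, and the functions are otherwise independent. Hence $d_S=\binom{N-1}{n-1}$.

For two blocks of size $2$ in $SU(4)$, write $[k]=\xi^k-\xi^{-k}$ for the first block and $[k]'$ for the second. The $a^{(s)}$ span the same space as $[1][1]'$, $[2][2]'$ and $[3][1]'+[1][3]'$, so $d_S=3$. Summing over partitions gives
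\begin{equation}
\begin{aligned}
r_\infty(SU(2))&=1+2=3,\\
r_\infty(SU(3))&=1+3\cdot2^2\cdot2+9=34,\\
r_\infty(SU(4))&=1+6\cdot3^2\cdot2+3\cdot3^2\cdot4+4\cdot3^2\cdot9+64=605 .
\end{aligned}
\end{equation}

\section{$SU(3)$ and the trefoil example}

We first evaluate (\ref{rank}) for $SU(3)$ and all coprime $2\le P<Q$. The flats are $0$, three lines and $V$. The flat $0$ contributes $1$.

For a line put $x_1=y^{1/3}\xi$, $x_2=y^{1/3}\xi^{-1}$, $x_3=y^{-2/3}$. Then $a(x)=(y+y^{-1})[1]-[2]$. The nine exponents $0,\pm P,\pm Q,\pm P\pm Q$ of $y$ in $\Omega$ are distinct. So the $\Omega_s$ are, up to sign,
\[
[P][Q],\qquad[P][2Q],\qquad[2P][Q],\qquad[2P][2Q].
\]
The ideal $J_S$ is generated by $\xi^{2PQ}-1$. Hence $U_S$ is the direct sum, over $\tau=\pm1$, of the spans of these four functions on the sets $\{\xi^{PQ}=\tau\}$. The map $\xi\mapsto(\eta,\eta')=(\xi^P,\xi^Q)$ identifies such a set with $\{\eta^Q=\tau\}\times\{\eta'^P=\tau\}$.

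On $\{\eta^Q=\tau\}$ the functions $\eta-\eta^{-1}$ and $\eta^2-\eta^{-2}$ are odd under inversion. Their ratio separates the pairs $\{\eta,\eta^{-1}\}$ with $\eta\ne\pm1$. Counting these pairs, we get
\begin{equation}
\dim U_S=e_+(P)e_+(Q)+e_-(P)e_-(Q),
\end{equation}
where $e_+(n)=\min(2,\lfloor\frac{n-1}2\rfloor)$ and $e_-(n)=\min(2,\lfloor\frac n2\rfloor)$. For $SU(2)$ only the function $[P][Q]$ is present. The same count then gives $r=2$ for $P=2$ and $r=3$ otherwise, in agreement with \cite{Hik,Tran}.

For $S=V$ we have $U_V=D_V\Omega$. The ideal $J_V$ is generated by the three products $(\Xi^\alpha-1)(\Xi^\beta-1)$ with distinct $\alpha,\beta\in\cR^+$. Its zeros are the three central elements $z$. Near each of them it is the square of the maximal ideal, because the leading terms of the generators span all quadratic forms. The covering $\xi\mapsto\Xi$ is unramified. So $z$ contributes $3$, $1$ or $0$ to $\dim U_V$, according as the least order of vanishing of $\Omega$ on $\{\xi^{PQ}=z\}$ is $0$, $1$ or at least $2$.

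This set is again a product, so the least order is $o_z(P)+o_z(Q)$. Here $o_z(n)$ is the least number of pairs of equal entries in a diagonal matrix $\eta\in SL(3)$ with $\eta^n=z$. Write $\eta_i=z^{1/n}e^{2\pi\mathrm{i}k_i/n}$. The condition $\det\eta=1$ prescribes $k_1+k_2+k_3$ modulo $n$. There are three cases.
\begin{itemize}
\item For $n\ge4$, every residue is a sum of three distinct residues, so $o_z(n)=0$.
\item For $n=3$, distinct residues sum to $0$, which is the prescribed value only for $z=1$. So $o_1(3)=0$, and $o_z(3)=1$ for $z\ne1$.
\item For $n=2$, the choices $(0,0,1)$ and $(0,1,1)$ give $o_z(2)=1$ for all $z$.
\end{itemize}
Adding the contributions, we obtain the rank for every torus knot:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
(P,Q)&(2,3)&(2,\ge5)&(3,4)&(3,\ge5)&(4,\ge5)&(\ge5,\ge5)\\ \hline
\dim U_{\rm line}&1&2&3&4&6&8\\
\dim U_V&1&3&5&5&9&9\\ \hline
r&5&10&15&18&28&34
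\end{array}
\end{equation}

Now take the trefoil, $(P,Q)=(2,3)$. Let $\epsilon_i$ be the weights of the fundamental representation and $x_i=x^{\epsilon_i}$, so that $x_1x_2x_3=1$. Then
\[
F=f\Big(\frac{x_1}{x_2}\Big)f\Big(\frac{x_1}{x_3}\Big)f\Big(\frac{x_2}{x_3}\Big),\qquad f(z)=\frac{z^{1/2}-z^{-1/2}}{z-1+z^{-1}} .
\]
For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, put $n_{jk}=x_j^2-x_jx_k+x_k^2$ and
\[
\psi_i=x_i^{-3/2}f\Big(\frac{x_j}{x_k}\Big)=\frac{x_j-x_k}{x_i^2\,n_{jk}} .
\]
Clearing denominators, one checks that
\begin{align*}
(x_1^6-1)F&=(x_2-x_3)\,x_1(x_1^3-1)\Big(\frac1{n_{23}}-\frac{x_1^2}{n_{12}n_{31}}\Big),\\
\psi_2+\psi_3&=(x_2-x_3)\,x_1^2\Big(\frac{x_1(x_1^3-1)}{n_{12}n_{31}}-1\Big).
\end{align*}
The sum of these two equations is
\begin{equation}\label{pf}
(x_1^6-1)F=(x_1^6-x_1^3)\psi_1-\psi_2-\psi_3+\frac{x_1}{x_2}-\frac{x_1}{x_3}.
\end{equation}

To average it, put $\lambda_i=(\lambda,\epsilon_i)$ and $t_i=3\lambda_i$. The variables $x_i$ and $z=x_j/x_k$ depend on orthogonal components of $u$, so the averages of the $\psi_i$ factorize. We have $X^\lambda=x_i^{3t_i}z^{3(\lambda_j-\lambda_k)}$, $\langle x_i^p\rangle=q^{p^2/18}$ and $\langle z^p\rangle=q^{p^2/6}$. The function $\phi(n)=q^{-1/24}\langle z^{3n}f(z)\rangle$ is proportional to the $SU(2)$ Wilson loop of the trefoil. It is odd, and the identity $(z^3+1)f(z)=z^{5/2}-z^{1/2}$ gives
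\begin{equation}\label{phi}
\phi(n+1)+\phi(n)=q^{n(3n+1)/2}\big(q^{2n+1}-1\big).
\end{equation}
Define five functions by
\begin{equation}
Y_0=q^{3|\lambda|^2},\qquad Y_i=q^{t_i(t_i-1)/2}\,\phi(\lambda_j-\lambda_k),\qquad Y=q^{-1/6}\langle X^\lambda F\rangle=(q-1)^2(q^2-1)\,W .
\end{equation}
Multiplying (\ref{pf}) by $q^{-1/6}X^\lambda$ and averaging, we find
\begin{equation}\label{tref}
Y(\lambda+\epsilon_1)=Y(\lambda)+q^{t_1}\big(q^{t_1+1}-1\big)Y_1(\lambda)-Y_2(\lambda)-Y_3(\lambda)+\big(q^{\lambda_1-\lambda_2}-q^{\lambda_1-\lambda_3}\big)Y_0(\lambda).
\end{equation}
Cyclic permutations give the shifts by $\epsilon_2$ and $\epsilon_3$. The shifts of $Y_i$ are expressed through $Y_i$ and $Y_0$ by (\ref{phi}), because $6|\lambda|^2=t_i^2+3(\lambda_j-\lambda_k)^2$. So these five functions form a closed system, and by (\ref{table}) no smaller one exists.

As a check, $Y(\rho-\epsilon_1)=0$, and two applications of (\ref{tref}) give $W(\rho)=1$ and
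\[
W(\rho+\epsilon_1)=q^8\,(q+1+q^{-1})\,(q^{-2}+q^{-4}-q^{-6}).
\]
This is the framing factor, times the quantum dimension, times the HOMFLY polynomial of the trefoil at $N=3$.

We can also compare with \cite{GK}. Let $L_2$ be the shift by the second fundamental weight, and let $M_i=q^{(\alpha_i,\lambda)}$ for the simple roots $\alpha_i$. In zero framing and at $q=1$, the diagonal entries of (\ref{system}) for $L_2$ are
\[
1,\qquad1,\qquad-M_2^{-3},\qquad-(M_1M_2)^{-3},\qquad M_1^{-2}M_2^{-4}.
\]
These are exactly the roots of the classical limit of the fifth-order operator guessed in \cite[Appendix B]{GK}.

\section{Discussion}

Finite shifts remove both obstacles met in \cite{Dub}: the system (\ref{system}) contains no logarithms and no infinite sums. Every linear recursion with coefficients in $\cC$ follows from it, and its size is bounded by (\ref{rinf}) uniformly in the knot. The size is not simply the number of classical branches. For $SU(3)$ the diagonal blocks have at most $1+3\cdot2+3=10$ distinct joint eigenvalues, while the rank reaches $34$.

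We have proved that the recursion ideal of the $SU(3)$ trefoil has the rank conjectured in \cite{GK}. That conjecture also asserts that three particular operators generate the ideal. They generate an ideal of rank $5$, so it now suffices that they annihilate the Wilson loops. By Theorem \ref{t1} this amounts to three identities between rational functions. We have not carried out that check, since the operators are given in full only in electronic form.

All our statements concern a fixed gauge group, and we make no claim about relations that are uniform in $N$. For given $G$, $P$ and $Q$, formula (\ref{rank}) is a finite computation in linear algebra. A closed expression for $d_S$ for an arbitrary partition would make the stable rank fully explicit for all $SU(N)$.

\end{document}
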